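\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Explosion with arbitrary weights]{Explosion and transit times in spherically symmetric trees with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of a spherically symmetric tree with non-decreasing branching function $f$ independent weights with an arbitrary distribution $G$ on $[0,\infty)$, and let $m_n$ be the least weight of a path from the root to generation $n$. We prove that $m_n$ stays bounded almost surely if and only if
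\[
\sum_n \gamma\bigl((1-1/n)f(n)\bigr)<\infty ,
\]
where $\gamma(b)$ is the Hammersley--Kingman--Biggins time constant for $b$ children. When the series diverges, its partial sums give $m_n$ up to absolute constant factors. This answers a question of Pemantle and Peres, and requires none of the regularity of $G$ assumed in the criterion of Amini, Devroye, Griffiths and Olver.

We then determine exactly the distributions for which explosion is equivalent to $\sum_n G^{-1}(1/f(n))<\infty$, a problem those authors left open. Finally, under a weak condition on $G$, we treat branching functions that are not monotone.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the edges of an infinite, locally finite rooted tree $T$ carry independent non-negative weights with a common distribution function $G$. The first passage time $m_n(T)$ is the least total weight of a path joining the root to generation $n$, and the weighted tree is called \emph{explosive} when
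\[
\lim_{n\to\infty} m_n(T)<\infty .
\]
We wish to decide when this happens, and to find the order of growth of $m_n(T)$ when it does not.

If every node has $b\ge2$ children, then $m_n$ is the minimum of a branching random walk. By the theorem of Hammersley~\cite{Ham}, Kingman~\cite{Kin} and Biggins~\cite{Big}, $m_n/n$ converges almost surely to an explicit constant $\gamma(b)$. In the critical case $bG(0)=1$ this constant vanishes, and Bramson~\cite{Bra} found both a test for explosion and the growth rate of $m_n$; see also~\cite{DH}. Explosion for other branching mechanisms that do not depend on the generation is studied in~\cite{ADGO13,AKMS}.

Pemantle and Peres~\cite{PP94} considered spherically symmetric trees, in which each node of generation $n$ has $f(n)$ children. For non-decreasing $f$, and for $G(x)\sim cx^\alpha$ at $0$, they proved that explosion is equivalent to
\begin{equation}\label{eq:small}
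\sum_n G^{-1}\bigl(1/f(n)\bigr)<\infty .
\end{equation}
They asked for a simple criterion valid for arbitrary $G$, and proposed \eqref{eq:small} as a candidate. Amini, Devroye, Griffiths and Olver~\cite[Theorem~1.7]{ADGO} proved that \eqref{eq:small} is correct whenever $G$ is \emph{controlled near $0$}, which means that for some $c>1$
\begin{equation}\label{eq:controlled}
1<\liminf_{x\to0}\frac{G(cx)}{G(x)}\le\limsup_{x\to0}\frac{G(cx)}{G(x)}<\infty .
\end{equation}
They also showed that \eqref{eq:small} can fail in both directions for a continuous, strictly increasing $G$, and they left open the classification of the distributions for which it is correct. To our knowledge theirs is the most general explicit criterion available for these trees. The theory of polar sets for tree-indexed processes~\cite{Eva,Lyo,PP95a,PP95b} applies to every $G$, but it reduces explosion to the existence of a measure of finite energy and does not say when such a measure exists.

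Our main result is an explicit criterion that holds for every $G$ and every non-decreasing $f$, together with a matching estimate for $m_n$. It is proved in Section~\ref{sec:main}. Two applications follow.

\noindent $-$ In Section~\ref{sec:class} we classify the distributions for which \eqref{eq:small} is correct.

\noindent $-$ In Section~\ref{sec:general} we remove the monotonicity of $f$, for a class of distributions much larger than that given by \eqref{eq:controlled}.

\noindent Section~\ref{sec:sharp} contains examples that show the limits of these statements. We now fix notation and state the results.

\subsection*{Basic definitions and notation}
A \emph{branching function} is a map $f:\N_0\to\N$. The corresponding spherically symmetric tree is $T_f$, and its $n$th generation has $F(n):=\prod_{i<n}f(i)$ nodes. We write $T_f^G$ for the weighted tree, and $m_n$ for $m_n(T_f^G)$. Changing finitely many weights changes $m_n$ by a bounded amount, so explosion has probability $0$ or $1$. As in~\cite{ADGO}, we call $f$ \emph{$G$-explosive} if this probability is $1$, and \emph{$G$-small} if \eqref{eq:small} holds. Finitely many infinite or undefined terms are disregarded when we say that a series converges.

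Let $\mu$ be the law on $[0,\infty)$ with distribution function $G$, let $G^{-1}(u):=\inf\{x\ge0:G(x)\ge u\}$, and let
\[
\varphi(\lambda):=\int e^{-\lambda x}\,d\mu(x),\qquad \psi(\lambda):=-\log\varphi(\lambda).
\]

\begin{definition}
For real $b\ge1$, the \emph{time constant} of $G$ with $b$ children is
\[
\gamma(b):=\sup_{\lambda>0}\ \frac1\lambda\,\log\frac1{b\,\varphi(\lambda)} .
\]
\end{definition}

For an integer $b\ge2$ this is the limit of $m_n/n$ on the $b$-ary tree, although the proofs below do not use that fact.

\subsection{Explosion and transit times for arbitrary weights}
The criterion adds up the time constants of the successive generations, each evaluated at a slightly reduced number of children.

\begin{theorem}\label{thm:main}
Let $G$ be any weight distribution, and let $f$ be non-decreasing and not identically $1$. Fix $r\ge3$ with $f(r)\ge2$, and put
\[
M_n:=\sum_{r\le i<n}\gamma\bigl((1-1/i)f(i)\bigr).
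\]
\begin{enumerate}[(i)]
\item The function $f$ is $G$-explosive if and only if $\lim_n M_n<\infty$.
\item If $M_n\to\infty$, then almost surely
\[
\frac14\le\liminf_{n\to\infty}\frac{m_n}{M_n}\le\limsup_{n\to\infty}\frac{m_n}{M_n}\le10^5 .
\]
\end{enumerate}
\end{theorem}

The distribution may have atoms and gaps, and no moment is assumed finite. For exponential weights of mean one, $\gamma(b)\sim1/(eb)$, and (i) becomes the test $\sum 1/f(n)<\infty$ of~\cite{PP94}. For a fair coin on $\{0,1\}$ and $f\equiv2$, part (ii) gives Bramson's order $\log\log n$. We have not tried to optimize the two constants, but they cannot be made equal, and the factor $1-1/i$ cannot be omitted; see Section~\ref{sec:sharp}.

The product of the factors $1-1/i$ up to $n$ has order $1/n$, so their effect is to replace $F(n)$ by $F(n)/n$. Informally, the light paths can only survive if there are at least about $n$ of them at generation $n$.

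\subsection{The equivalence of smallness and explosion}
The following form of the question of Pemantle and Peres is Question~1.5 of~\cite{ADGO}.

\begin{question}\label{q:PP}
Which distributions $G$ have the property that a non-decreasing $f$ is $G$-explosive exactly when it is $G$-small?
\end{question}

The answer is a concavity condition on $\log G$, up to a constant rescaling of the argument.

\begin{definition}
We call $G$ \emph{roughly log-concave near $0$} if there are $c>1$, $x_0>0$ and a log-concave function $\Phi$ on $(0,x_0]$ such that
\[
2G(x)\le\Phi(x)\le G(cx)\qquad\text{for all }0<x\le x_0 .
\]
\end{definition}

\begin{theorem}\label{thm:class}
Suppose that $G(0)=0$ and $G(x)>0$ for all $x>0$. The following are equivalent.
\begin{enumerate}[(a)]
\item A non-decreasing $f$ is $G$-explosive if and only if it is $G$-small.
\item $\liminf\gamma(b)/G^{-1}(1/b)>0$ as $b\to\infty$ through the integers.
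\item $G$ is roughly log-concave near $0$.
\end{enumerate}
For every other weight distribution (a) holds, with one exception: it fails when $G(0)=1/b$ for an integer $b\ge2$ and $\sum_n\gamma((1-1/n)b)=\infty$.
\end{theorem}

This settles Question~\ref{q:PP}. The exceptional case is the one analysed by Bramson~\cite{Bra}. Condition (c) contains the left inequality of \eqref{eq:controlled}, but the right inequality is not needed. For example, $G(x)=\exp(-x^{-\alpha})$ with $\alpha>0$ is not controlled near $0$, and it satisfies (c) with $\Phi=2G$. For these weights a non-decreasing $f$ is therefore explosive if and only if $\sum(\log f(n))^{-1/\alpha}<\infty$. In the other direction, (a) fails for every $G$ that is slowly varying at $0$ and has $G(0)=0$.

\subsection{Explosion for general branching functions}
For an arbitrary branching function $f$, let $\tilde f:\N_0\to[1,\infty)$ be the non-decreasing function for which $n\mapsto\sum_{i<n}\log\tilde f(i)$ is the greatest convex minorant of $\log F$ on $\N_0$. This regularization was introduced in~\cite{PP94}, where it is used for $G(x)\sim cx^\alpha$. We need only exclude distributions that are almost constant over extremely long ranges. Our assumption is that, for some $\alpha>0$ and all small $y>0$,
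\begin{equation}\label{eq:notflat}
G\bigl(e^{-y^{-\alpha}}\bigr)\le\bigl(1-e^{-y^{-\alpha}}\bigr)\,G(y).
\end{equation}
This follows from the left inequality of \eqref{eq:controlled} alone. It also holds when $G(x)$ equals $1/\log(1/x)$ or $1/\log\log(1/x)$ near $0$.

\begin{theorem}\label{thm:general}
Suppose that $G(0)=0$, that $G(x)>0$ for all $x>0$, and that \eqref{eq:notflat} holds. Then an arbitrary branching function $f$ is $G$-explosive if and only if
\[
\sum_n\gamma\bigl(\tilde f(n)\bigr)<\infty .
\]
If $G$ is roughly log-concave near $0$, then \eqref{eq:notflat} is automatic and the criterion is equivalent to $\sum_n G^{-1}(1/\tilde f(n))<\infty$.
\end{theorem}

We do not have an explicit criterion that covers all non-monotone $f$ and all $G$ at once. In that generality the answer is not determined by $\tilde f$, as Section~\ref{sec:sharp} shows.

\section{Transit times in spherically symmetric trees}\label{sec:main}

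This section is devoted to Theorem~\ref{thm:main}. Both bounds on $m_n$ come from studying the law of the weights along one light path, and comparing its entropy with $\log F$. Optimization under such entropy constraints also governs the speed of time-inhomogeneous branching random walks~\cite{FZ,Mal}. The difficulty here is that nothing is assumed about $G$, so the entropy has to be tracked to within a multiple of $\log n$, with no control on its fluctuations given in advance.

It is convenient to use the logarithmic variable
\[
\Gamma(s):=\gamma(e^s)=\sup_{\lambda>0}\frac{\psi(\lambda)-s}{\lambda},\qquad s\ge0 .
\]

\begin{lemma}\label{lem:basic}
The functions $\gamma$ and $\Gamma$ are non-negative, convex and non-increasing. We have $\gamma(b)>0$ if and only if $bG(0)<1$. For $b>1$,
\begin{equation}\label{eq:condmean}
\gamma(b)\le b\int_0^{1/b}G^{-1}(u)\,du\le G^{-1}(1/b)<\infty .
\end{equation}
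\end{lemma}

\begin{proof}
Each function is a supremum of convex decreasing functions, and letting $\lambda\to\infty$ shows that it is non-negative. The second claim holds because $\varphi(\lambda)$ decreases to $G(0)$. Finally, Jensen's inequality gives
\[
b\,\varphi(\lambda)\ge b\int_0^{1/b}e^{-\lambda G^{-1}(u)}\,du\ge\exp\Bigl(-\lambda b\int_0^{1/b}G^{-1}(u)\,du\Bigr).\qedhere
\]
\end{proof}

Given an integer $r\ge3$ and real numbers $\log2\le s_0\le s_1\le\cdots$, define
\begin{equation}\label{eq:tau}
\tau_i:=s_i+\log\Bigl(1-\frac1{i+r}\Bigr),\qquad L_n:=\sum_{i<n}\Gamma(\tau_i).
\end{equation}
The sequence $(\tau_i)$ is positive and increasing. The theorem rests on the following two propositions.

\begin{proposition}\label{prop:lower}
Suppose that $\log f(i)=s_i$ for all $i$. Then there is $\kappa>0$ such that
\[
\PP\bigl(m_n\le L_n/4-x\bigr)\le10\,e^{-x/\kappa}\qquad\text{for all }n\ge1,\ x\ge0 .
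\]
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $f$ be any branching function such that $\sum_{i<k}s_i\le\log F(k)$ for all $k$. Then
\[
\inf_{n\ge1}\PP\bigl(m_n\le10^5L_n+4\bigr)>0 .
\]
\end{proposition}

We first explain how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many subtrees rooted in generation $r$, each with branching function $f(r+\cdot)$. The least of their passage times to depth $n$ differs from $m_{n+r}$ by at most a finite random variable that does not depend on $n$. With $s_i=\log f(r+i)$ we have $L_n=M_{n+r}$. We may therefore replace $f$ by $f(r+\cdot)$ and $M_n$ by $L_n$, and both propositions then apply. Let $c>0$ be the infimum in Proposition~\ref{prop:upper}.

If $L_n$ has a finite limit $L$, then the decreasing events $\{m_n\le10^5L+4\}$ all have probability at least $c$. Explosion thus has positive probability, and hence probability $1$.

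Suppose that $L_n\to\infty$. It remains to prove (ii), which also rules out explosion. Let $n_k$ be the least $n$ with $L_n\ge k$. The increments of $L_n$ are at most $\Gamma(\tau_0)$, so $L_{n_k}=k+O(1)$. Since $m_n$ and $L_n$ are monotone, it is enough to prove (ii) along $(n_k)$. The lower bound follows from Proposition~\ref{prop:lower} with $x=\sqrt k$ and the Borel--Cantelli lemma.

For the upper bound choose $y$ with $G(y)\ge3/4$. Let $E_j$ be the event that at least $j$ nodes of generation $j$ are joined to the root by paths of weight at most $jy$. The edges of weight at most $y$ contain a Galton--Watson tree with offspring law $\mathrm{Bin}(2,G(y))$, which grows exponentially with positive probability. So with positive probability $E_j$ holds for all large $j$. As $f$ is non-decreasing, the subtree below any node contains a copy of $T_f$. Taking $j=\lfloor\sqrt k\rfloor$, independence gives
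\[
\PP\bigl(E_j\cap\{m_{n_k}>jy+10^5L_{n_k}+4\}\bigr)\le(1-c)^j ,
\]
which is summable in $k$. Hence $\limsup m_n/L_n\le10^5$ with positive probability. This event is unaffected by changing finitely many weights, so it has probability $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
The first lemma extracts an entropy profile from the existence of a light path. Its central estimate, \eqref{eq:energy} below, is a version of the principle that the second moment method is sharp on trees~\cite{Eva,Lyo,PP95a}; we prove it directly in the form we need.

\begin{lemma}\label{lem:entropy}
Let $f$ be any branching function, and suppose that $p:=\PP(m_n\le B)>0$. Then there are $h_0,\dots,h_{n-1}\ge0$ with $\sum_{i<n}\Gamma(h_i)\le B$ whose partial sums $H_k:=\sum_{i<k}h_i$ satisfy
\[
H_k\le\log F(k)+\log(1/p)\qquad\text{for }0\le k\le n .
\]
If $f\ge2$, then moreover $\sum_{k\le n}e^{H_k}/F(k)\le5/p$.
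\end{lemma}

\begin{proof}
Let $u_k(t)$ be the probability that a given node of generation $k$ has a descending path to generation $n$ of weight at most $t$. Thus $u_n(t)=\mathbf 1_{t\ge0}$ and $u_0(B)=p$. For $k<n$,
\[
u_k=1-(1-q_k)^{f(k)},\qquad\text{where } q_k(t):=\int u_{k+1}(t-x)\,d\mu(x).
\]
Define random variables $x_0,\dots,x_{n-1}$ as follows. Write $B_k:=B-\sum_{i<k}x_i$. Given $x_0,\dots,x_{k-1}$, let $x_k$ have density
\[
g_k(x):=u_{k+1}(B_k-x)/q_k(B_k)
\]
with respect to $\mu$. By induction $U_k:=u_k(B_k)$ is almost surely positive, so $q_k(B_k)>0$ and the definition makes sense. The fact that $U_n>0$ says that $\sum_{i<n}x_i\le B$.

The density $\rho_k$ of $(x_0,\dots,x_{k-1})$ with respect to $\mu^k$, evaluated at this random point, satisfies
\[
\frac{\rho_k}{F(k)}=\frac1{F(k)}\prod_{i<k}\frac{U_{i+1}}{q_i(B_i)}=\frac{U_k}{p}\prod_{i<k}\frac{U_i}{f(i)\,q_i(B_i)} .
\]
For an integer $d\ge1$, the power series of $1-(1-u)^{1/d}$ has non-negative coefficients, so
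\[
d\bigl(1-(1-u)^{1/d}\bigr)\ge u+\tfrac12(1-1/d)u^2\qquad(0\le u\le1).
\]
Each factor in the last product is therefore at most $1$, which gives $\rho_k\le F(k)/p$. When $f(i)\ge2$, the $i$th factor is at most $(1+U_i/4)^{-1}\le1-U_i/5$. If $f\ge2$, a telescoping sum now yields
\begin{equation}\label{eq:energy}
\sum_{k\le n}\frac{\rho_k}{F(k)}\le\frac1p\sum_{k\le n}U_k\prod_{i<k}\Bigl(1-\frac{U_i}5\Bigr)\le\frac5p .
\end{equation}

Put $h_k:=\EE\log g_k(x_k)$. This is an average of relative entropies, so $h_k\ge0$, and $H_k=\EE\log\rho_k$. Both bounds on $H_k$ follow, the second because $e^{H_k}\le\EE\rho_k$. Finally, for every $\lambda>0$, Jensen's inequality gives
\[
-\lambda\,\EE x_k-h_k\le\log\EE\frac{e^{-\lambda x_k}}{g_k(x_k)}\le\log\varphi(\lambda).
\]
Thus $\Gamma(h_k)\le\EE x_k$, and these expectations sum to at most $B$.
\end{proof}

The second lemma is a summation by parts, like those in~\cite{PP94,ADGO}. Write $\kappa(\sigma)\ge0$ for minus the right derivative of $\Gamma$ at $\sigma>0$.

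\begin{lemma}\label{lem:major}
Let $0<\sigma_0\le\dots\le\sigma_{N-1}$, let $h_i\ge0$, and let $\Delta\ge0$. Suppose that $\sum_{i<k}h_i\le\sum_{i<k}\sigma_i+\Delta$ for $k=N$ and for every $0<k<N$ with $\sigma_{k-1}<\sigma_k$. Then
\[
\sum_{i<N}\Gamma(h_i)\ge\sum_{i<N}\Gamma(\sigma_i)-\kappa(\sigma_0)\Delta .
\]
\end{lemma}

\begin{proof}
By convexity, the numbers $\kappa_i:=\kappa(\sigma_i)$ are non-increasing and $\Gamma(h_i)\ge\Gamma(\sigma_i)+\kappa_i(\sigma_i-h_i)$. With $D_k:=\sum_{i<k}(\sigma_i-h_i)$,
\[
\sum_{i<N}\kappa_i(\sigma_i-h_i)=\kappa_{N-1}D_N+\sum_{0<k<N}(\kappa_{k-1}-\kappa_k)D_k\ge-\kappa_0\Delta ,
\]
since $D_k\ge-\Delta$ whenever its coefficient is non-zero.
\end{proof}

We can now prove the proposition. Let $B:=L_n/4-x$, assume that $p:=\PP(m_n\le B)$ is positive, and take $(h_i)$ from Lemma~\ref{lem:entropy}. Let $J$ be the largest integer with $2^{J+1}\le n+1$. For each $0\le j\le J$, averaging over $[2^j,2^{j+1})$ gives an integer $k_j$ in this range with
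\[
\frac{e^{H_{k_j}}}{F(k_j)}\le\frac5{2^jp}\le\frac{10}{(k_j+1)p}.
\]
On the other hand, for every $k$,
\[
\sum_{i<k}\tau_i=\log F(k)-\log\frac{k+r-1}{r-1}\ge\log F(k)-\log(k+1).
\]
Hence $H_{k_j}\le\sum_{i<k_j}\tau_i+\log(10/p)$.

Set $k_{-1}:=0$, and let $\sigma_i:=\tau_{k_j-1}$ for $k_{j-1}\le i<k_j$. Then $\tau_i\le\sigma_i\le\tau_{4i}$, and Lemma~\ref{lem:major} applies with $N=k_J$ and $\Delta=\log(10/p)$. Using that $\Gamma(\tau_i)$ is non-increasing and that $4k_J>n$, we obtain
\[
B\ge\sum_{i<k_J}\Gamma(\tau_{4i})-\kappa(\tau_0)\log\frac{10}p\ge\frac{L_n}4-\kappa(\tau_0)\log\frac{10}p .
\]
This is the required bound, with $\kappa:=1+\kappa(\tau_0)$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}
We now go in the opposite direction, from an entropy profile to a light path. The second moment method needs pointwise bounds on densities, whereas $\Gamma$ only controls their average logarithms. We close this gap first for one weight, and then for a sequence of weights.

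\begin{lemma}\label{lem:onestep}
For all $t,\eps>0$ there is a probability density $g$ with respect to $\mu$ such that
\[
g\le e^{2t+2},\qquad\int g\log g\,d\mu\le t,\qquad\int xg(x)\,d\mu(x)\le2\Gamma(t)+\eps .
\]
\end{lemma}

\begin{proof}
The density $g_\lambda(x):=e^{-\lambda x}/\varphi(\lambda)$ has mean $\psi'(\lambda)$ and relative entropy $\psi(\lambda)-\lambda\psi'(\lambda)$. This entropy is continuous in $\lambda>0$ and lies in $[0,\psi(\lambda)]$, so it tends to $0$ with $\lambda$. If it equals $t$ for some $\lambda$, then the corresponding mean is $(\psi(\lambda)-t)/\lambda\le\Gamma(t)$. Otherwise it is less than $t$ for all $\lambda$, and $\psi'(\lambda)\le\psi(\lambda)/\lambda\le\Gamma(t)+t/\lambda$. In both cases some $\lambda$ gives entropy at most $t$ and mean at most $\Gamma(t)+\eps/2$.

Fix this $\lambda$, and regard $Y:=\log g_\lambda$ as a random variable under $g_\lambda\,d\mu$. Since $z\log z\ge-1/e$, we have $\EE Y^+\le t+1/e$. Hence $\theta:=\PP(Y>2t+1)\le1/2$. Let $g$ be the density obtained by conditioning on $Y\le2t+1$. The mean at most doubles, and $g\le2e^{2t+1}$. The entropy of $g$ is
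\[
\EE[Y\mid Y\le2t+1]+\log\frac1{1-\theta}\le\frac{t-\theta(2t+1)}{1-\theta}+\frac\theta{1-\theta}\le t.\qedhere
\]
\end{proof}

The next lemma is the key step. Independent weights would allow the logarithm of the density to fluctuate too much. We therefore cut time into blocks according to variance, and condition each block to fluctuate downwards. The downward fluctuation is large enough to pay for the conditioning.

\begin{lemma}\label{lem:blocks}
Let $0<t_0\le t_1\le\cdots$. There are random variables $x_0,x_1,\dots$ with $\EE x_i\le256\,\Gamma(t_i)+2^{-i}$ such that, for each $k\ge1$, the vector $(x_0,\dots,x_{k-1})$ has a density $\rho_k$ with respect to $\mu^k$ satisfying
\[
\log\rho_k\le\sum_{i<k}t_i+136\bigl(t_{k-1}+\log(k+1)\bigr)+3000 .
\]
\end{lemma}

\begin{proof}
Let $g_i$ be given by Lemma~\ref{lem:onestep} for $t=t_i$ and $\eps=2^{-i-7}$. To begin with, let the $x_i$ be independent with densities $g_i$. All probabilities and expectations refer to this product law until we condition it. Put
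\[
Y_i:=\max\{\log g_i(x_i),\,-2\log(i+2)\},\qquad Z_i:=Y_i-\EE Y_i .
\]
Since $\PP(\log g_i(x_i)<-y)\le e^{-y}$ for all $y$, we have $\EE Y_i\le t_i+(i+2)^{-2}$. Let $A_i$ be the least power of $2$ that is at least $40+2t_i+2\log(i+2)$. Then $|Z_i|\le A_i$, and $A_i$ is non-decreasing and unbounded.

Consider the finite interval of indices on which $A_i$ takes a given value $A$. Scan it from left to right, and close a block as soon as the variances of its $Z_i$ sum to at least $A^2$. Call these blocks \emph{full}; each has total variance in $[A^2,2A^2]$. Any remaining indices form one last block, of total variance less than $A^2$.

For a block $I$, let $S$ be the sum of its $Z_i$. Let $E_I$ be the event that the sum of the $Z_i$ over every initial segment of $I$ is at most $16A$ and, if $I$ is full, that $S\le-A/8$. We claim that
\begin{equation}\label{eq:EI}
\PP(E_I)\ge1/128 .
\end{equation}
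By Kolmogorov's inequality, the first requirement fails with probability at most $2A^2/(16A)^2=1/128$. Suppose that $I$ is full, and let $V:=\EE S^2\ge A^2$. Then $\EE S^4\le3V^2+A^2V\le4V^2$, so H\"older's inequality gives $\EE|S|\ge\sqrt V/2$. As $S$ is centred, $\EE S^-\ge\sqrt V/4$. By the Cauchy--Schwarz inequality,
\[
\EE S^-\le\sqrt V/8+\sqrt V\,\PP\bigl(S\le-\sqrt V/8\bigr)^{1/2}.
\]
Thus $\PP(S\le-A/8)\ge1/64$, and \eqref{eq:EI} follows.

Now condition each block $I$ on $E_I$, keeping the blocks independent. By \eqref{eq:EI} the mean of each $x_i$ grows by a factor of at most $128$, which gives the stated bound on the means. For an initial segment $I'$ of a block $I$, the new density of $(x_i)_{i\in I'}$ is
\[
\frac{\PP\bigl(E_I\mid(x_i)_{i\in I'}\bigr)}{\PP(E_I)}\prod_{i\in I'}g_i(x_i)\le128\exp\Bigl(\sum_{i\in I'}\EE Y_i+16A\Bigr),
\]
because $g_i(x_i)\le e^{Y_i}$ and the left side vanishes when $\sum_{I'}Z_i>16A$. If $I'$ is the whole of a full block, then $16A$ may be replaced by $-A/8$. Note that $\log128<5\le A/8$. So the logarithm of the density exceeds $\sum_{I'}\EE Y_i$ by at most $17A$ in general, and does not exceed it for a whole full block.

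The interval $[0,k)$ is a union of whole full blocks together with at most one other piece for each value $A\le A_{k-1}$. These values are distinct powers of $2$, so
\[
\log\rho_k\le\sum_{i<k}\EE Y_i+34A_{k-1}\le\sum_{i<k}t_i+1+34\bigl(80+4t_{k-1}+4\log(k+1)\bigr).\qedhere
\]
\end{proof}

To prove the proposition, we absorb the error term of Lemma~\ref{lem:blocks} by running through the sequence $(\tau_i)$ more slowly. Let $K:=138$, and apply the lemma with $t_i:=\tau_{\lfloor i/K\rfloor}$. For $i\ge2K$ we have $\lfloor i/K\rfloor\le i-K$, and so
\[
t_i\le s_{i-K}-\frac K{i+Kr}.
\]
It follows that, for $k>2K$,
\[
\sum_{i<k}t_i\le\sum_{i<k-K}s_i-K\log(k+1)+O(1)
\qquad\text{and}\qquad
136\,t_{k-1}\le\sum_{k-K\le i<k}s_i .
\]
Since $\sum_{i<k}s_i\le\log F(k)$, there is a constant $C$ such that, with $\rho_0:=1$,
\begin{equation}\label{eq:density}
\rho_k\le C\,\frac{F(k)}{(k+1)^2}\qquad\text{for all }k\ge0 .
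\end{equation}

Fix $n$. We have $\EE\sum_{i<n}x_i\le256KL_n+2$, so by Markov's inequality the event $\sum_{i<n}x_i\le10^5L_n+4$ has probability at least $1/2$. Condition on this event, and let $\rho_k'\le2\rho_k$, for $k\le n$, be the resulting densities. We take $\rho_n'$ to vanish outside the event.

For a node $v$ of generation $n$, let $w(v)$ be the vector of weights on the path from the root to $v$, and set
\[
W:=\frac1{F(n)}\sum_{v}\rho'_n\bigl(w(v)\bigr).
\]
Then $\EE W=1$, and $W>0$ implies $m_n\le10^5L_n+4$. If the last common ancestor of $v$ and $v'$ lies in generation $k$, then
\[
\EE\bigl[\rho_n'(w(v))\,\rho_n'(w(v'))\bigr]=\int(\rho_k')^2\,d\mu^k\le\frac{2C\,F(k)}{(k+1)^2}
\]
by \eqref{eq:density}. Such pairs form a proportion at most $1/F(k)$ of all ordered pairs. Therefore $\EE W^2\le2C\sum_{k\ge0}(k+1)^{-2}\le4C$, and $\PP(W>0)\ge1/(4C)$. \qed

\section{Distributions for which smallness is equivalent to explosion}\label{sec:class}

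Here we deduce Theorem~\ref{thm:class} from Theorem~\ref{thm:main}. Write $a(b):=G^{-1}(1/b)$ for real $b\ge1$. Until the last subsection we assume that $G(0)=0$ and $G(x)>0$ for all $x>0$. Then $0<\gamma(b)\le a(b)$ for $b>1$, and $a(b)\to0$ as $b\to\infty$.

We begin by showing that condition (b) implies a stronger form of itself.

\begin{lemma}\label{lem:doubling}
If (b) holds, then there is $C>1$ such that $a(b)\le C\gamma(4b)$ for all large real $b$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\gamma(b)\ge\delta a(b)$ for all large integers $b$. For such $b$, splitting the integral in \eqref{eq:condmean} at $(1-\delta/2)/b$ gives
\[
\delta a(b)\le G^{-1}\Bigl(\frac{1-\delta/2}b\Bigr)+\frac\delta2\,a(b).
\]
Taking $b=\lfloor1/u\rfloor$, we find that $G^{-1}((1-\delta/4)u)\ge(\delta/2)\,G^{-1}(u)$ for all small $u>0$. A bounded number of iterations gives a constant $C'$ with $a(b)\le C'a(8b)$ for all large real $b$. Finally,
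\[
\delta a(8b)\le\delta a(\lceil4b\rceil)\le\gamma(\lceil4b\rceil)\le\gamma(4b).\qedhere
\]
\end{proof}

\subsection{Equivalence of (a) and (b)}
Assume (b). A bounded non-decreasing $f$ is neither $G$-small nor $G$-explosive, because $a$ and $\gamma$ are positive (the case $f\equiv1$ is immediate). If $f$ is unbounded, then Lemma~\ref{lem:doubling} shows that, for large $n$,
\[
C^{-1}a(f(n))\le\gamma\bigl((1-1/n)f(n)\bigr)\le a\bigl(f(n)/2\bigr)\le C\gamma\bigl(2f(n)\bigr)\le Ca(f(n)).
\]
Theorem~\ref{thm:main} now gives (a).

Assume next that (b) fails. We construct two functions, at least one of which violates (a). Let $b_0:=2$ and $N_0:=N_0':=3$. For $k\ge1$ choose an integer $b_k>b_{k-1}$ such that, with $N_k:=\lceil1/a(b_k)\rceil$ and $N_k':=\lfloor2^{-k}N_k\rfloor$,
\[
\gamma(b_k)\le2^{-k}a(b_k),\qquad\gamma(b_k/2)\le4^{-k},\qquad N_k'>N_{k-1}.
\]
The first condition holds for infinitely many integers, and the other two hold for all large ones. Let $f=f'=2$ on $[0,3)$, and let
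\[
f:=b_k\ \text{ on }[N_{k-1},N_k),\qquad f':=b_k\ \text{ on }[N'_{k-1},N'_k).
\]
Both functions are non-decreasing. We have $1\le N_ka(b_k)\le2$ and $N_k\ge2N_{k-1}$. Thus the $k$th interval contributes at least $1/2$ to \eqref{eq:small} for $f$, and at most $2^{1-k}$ for $f'$. So $f'$ is $G$-small and $f$ is not.

It suffices to show that if $f'$ is $G$-explosive then so is $f$. Since $\gamma$ is convex,
\[
\gamma\bigl((1-1/n)b\bigr)\le\gamma(b)+\frac2n\,\gamma(b/2)\qquad(n\ge2,\ b>2).
\]
The functions $f$ and $f'$ agree on $[N_{k-1},N_k')$. On the remaining interval $[N_k',N_k)$ we use $N_k/N_k'\le2^{k+1}$ to obtain
\[
\sum_{N_k'\le n<N_k}\gamma\bigl((1-1/n)b_k\bigr)\le N_k\gamma(b_k)+\frac{2N_k}{N_k'}\,\gamma(b_k/2)\le6\cdot2^{-k}.
\]
Hence, if the series of Theorem~\ref{thm:main} converges for $f'$, it converges for $f$. So either $f'$ is small and not explosive, or $f$ is explosive and not small.

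\subsection{Equivalence of (b) and (c)}
Assume (b), let $C$ be as in Lemma~\ref{lem:doubling}, and put
\[
\Phi(x):=2\inf_{\lambda>0}e^{\lambda x}\varphi(\lambda).
\]
This function is log-concave, and $\Phi\ge2G$ by Markov's inequality. For small $x>0$, the number $b:=1/(2G(Cx))$ is large. Since $G(Cx)<1/b$, we have $a(b)>Cx$, and so $\gamma(4b)>x$. This means that $e^{\lambda x}\varphi(\lambda)<1/(4b)$ for some $\lambda>0$. Hence $\Phi(x)<1/(2b)=G(Cx)$, which proves (c).

Assume (c), with data $c$, $x_0$ and $\Phi$. Fix an integer $j$ with $2^{-j}\le G(x_0)/2$. Let $b$ be so large that $a(b)\le x_0$, and put $x:=a(b)/(2c^{j+1})$. Applying the inequality $2G(y)\le G(cy)$ a total of $j$ times, we get
\[
\Phi(x)\le G(cx)\le2^{-j}G\bigl(a(b)/2\bigr)\le\frac{G(x_0)}{2b}.
\]
Let $\theta$ be the slope of a supporting line of $\log\Phi$ at $x$, so that $\Phi(y)\le\Phi(x)e^{\theta(y-x)}$ on $(0,x_0]$. We have $\theta>0$, since $\Phi(x_0)>\Phi(x)$. Now $G(y)\le\Phi(y)$ for $y\le x_0$, and $G(y)\le1\le\Phi(x_0)/G(x_0)$ for $y>x_0$. It follows that
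\[
G(y)\le\frac{\Phi(x)}{G(x_0)}\,e^{\theta(y-x)}\le\frac{e^{\theta(y-x)}}{2b}\qquad\text{for all }y>0 .
\]
Consequently
\[
\varphi(2\theta)=\int_0^\infty2\theta e^{-2\theta y}G(y)\,dy\le\frac{e^{-\theta x}}b .
\]
Taking $\lambda=2\theta$ in the definition of $\gamma$ gives $\gamma(b)\ge x/2=a(b)/(4c^{j+1})$, which proves (b).

\subsection{The remaining distributions}
If $G(x)=0$ for some $x>0$, then no $f$ is small or explosive. If $G(0)=1$, then every $f$ is both. Suppose that $p:=G(0)\in(0,1)$, and let $f$ be non-decreasing with limit $b\in\N\cup\{\infty\}$. If $bp>1$, then the terms of \eqref{eq:small} and of the series in Theorem~\ref{thm:main} eventually vanish, so $f$ is both small and explosive. If $bp<1$, then $a(b)$ and $\gamma(b)$ are positive, and $f$ is neither. If $bp=1$, then $f$ is small, and it is explosive exactly when $\sum_n\gamma((1-1/n)b)<\infty$. This completes the proof of Theorem~\ref{thm:class}. \qed

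\begin{remark}
Theorem~1.9 of~\cite{ADGO} gives two conditions on $G$ for the existence of an explosive $f$ that is not small. We do not use it. A reader comparing it with Theorem~\ref{thm:class} should note that, as stated in the arXiv version and read for non-decreasing $f$, its hypotheses need to be strengthened. Indeed, the distribution $G(x)=10^{\lfloor\log_{10}x\rfloor}$ on $(0,1]$ satisfies its second condition with $c=2$ and $x_i=9\cdot10^{-i}$, although this $G$ is controlled near $0$.
\end{remark}

\section{Explosion for general branching functions}\label{sec:general}

Lemma~\ref{lem:entropy} and Proposition~\ref{prop:upper} were stated without any monotonicity of $f$. To obtain Theorem~\ref{thm:general} from them, we need to know that the factor $1-1/n$ has no effect under \eqref{eq:notflat}.

\begin{lemma}\label{lem:notflat}
Under the hypotheses of Theorem~\ref{thm:general}, there is $\beta\in(0,1)$ such that, for all large $s$ and all $\delta\in(0,1)$,
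\[
\Gamma(s-\delta)\le2\Gamma(s)+\delta\bigl(\log(1/\delta)\bigr)^{-1/\beta}.
\]
\end{lemma}

\begin{proof}
For large $\lambda$ put $y:=\lambda^{-1/(1+\alpha)}$ and $x:=e^{-y^{-\alpha}}=e^{-\lambda y}$, and let $d\nu(z):=e^{-\lambda z}\,d\mu(z)/\varphi(\lambda)$. By \eqref{eq:notflat},
\[
\varphi(\lambda)\,\nu\bigl((x,\infty)\bigr)\ge e^{-\lambda y}\bigl(G(y)-G(x)\bigr)\ge x^2G(x)\ge x^2\varphi(\lambda)\,\nu\bigl([0,x]\bigr).
\]
So $\nu((x,\infty))\ge x^2/2$, and
\[
\psi(2\lambda)-\psi(\lambda)\ge1-\frac{\varphi(2\lambda)}{\varphi(\lambda)}=\int(1-e^{-\lambda z})\,d\nu(z)\ge(1-e^{-x})\frac{x^2}2\ge\frac{x^3}4 .
\]
Fix $\beta$ with $\alpha/(1+\alpha)<\beta<1$. Then there is $\lambda_0$ such that $\psi(2\lambda)-\psi(\lambda)\ge e^{-\lambda^\beta}$ for all $\lambda\ge\lambda_0$.

Let $s\ge\psi(\lambda_0)+1$ and $\Lambda:=(\log(1/\delta))^{1/\beta}$. We bound $(\psi(\lambda)-s+\delta)/\lambda$ in three ranges. For $\lambda<\lambda_0$ it is negative. For $\lambda_0\le\lambda\le\Lambda$ we have $\psi(\lambda)+\delta\le\psi(2\lambda)$, so it is at most $2\Gamma(s)$. For $\lambda>\Lambda$ it is at most $\Gamma(s)+\delta/\Lambda$.
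\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $\liminf F(n)^{1/n}<\infty$. Then $\tilde f$ is bounded, so the series in the theorem diverge. Also $\PP(m_n\le B)\le e^{\lambda B}F(n)\varphi(\lambda)^n$ for all $B$ and $\lambda>0$. Since $\varphi(\lambda)\to0$, for large fixed $\lambda$ this tends to $0$ along a subsequence, and there is no explosion.

Now suppose that $F(n)^{1/n}\to\infty$, so that $\tilde f(n)\to\infty$. The convex minorant agrees with $\log F$ at every $k$ with $\tilde f(k-1)<\tilde f(k)$, for otherwise its value at $k$ could be raised. Choose such a point $r\ge3$ with $\tilde f(r)\ge2$, and put $s_i:=\log\tilde f(r+i)$. Passing to a subtree rooted in generation $r$ does not affect explosion. Writing $F$ for the generation sizes of this subtree, we have
\[
\sum_{i<k}s_i\le\log F(k)\quad\text{for all }k,\qquad\text{with equality if }s_{k-1}<s_k .
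\]

If the tree is explosive, choose $B$ with $p_0:=\PP(\lim m_n\le B)>0$. Take any $n$ with $s_{n-1}<s_n$. Lemma~\ref{lem:entropy}, followed by Lemma~\ref{lem:major} with $\sigma_i=s_i$ and $\Delta=\log(1/p_0)$, gives
\[
\sum_{i<n}\Gamma(s_i)\le B+\kappa(s_0)\log(1/p_0).
\]
There are infinitely many such $n$, so $\sum\Gamma(s_i)<\infty$.

Conversely, suppose that $\sum\Gamma(s_i)<\infty$, and define $\tau_i$ by \eqref{eq:tau}. Since $s_i\to\infty$ and $s_i-\tau_i\sim1/i$, Lemma~\ref{lem:notflat} gives
\[
\Gamma(\tau_i)\le2\Gamma(s_i)+O\bigl(i^{-1}(\log i)^{-1/\beta}\bigr).
\]
The right side is summable because $\beta<1$. Thus $L_n$ is bounded, and Proposition~\ref{prop:upper} gives explosion.

Finally, let $G$ be roughly log-concave near $0$. Then $G(y/c)\le G(y)/2$ for small $y$, which implies \eqref{eq:notflat} with $\alpha=1$. By Theorem~\ref{thm:class} and Lemma~\ref{lem:doubling}, the ratio $\gamma(b)/G^{-1}(1/b)$ lies between two positive constants for all large real $b$. The two series therefore converge together.
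\end{proof}

\section{Sharpness of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:sharp}

Throughout this section, $G_0$ is the law of a fair coin on $\{0,1\}$.

\subsection{The factor $1-1/n$ cannot be omitted}
For $G_0$ we have
\[
\gamma\bigl(2(1-\delta)\bigr)=\sup_{\lambda>0}\frac{-\log(1-\delta)-\log(1+e^{-\lambda})}\lambda\sim\frac\delta{\log(1/\delta)}\qquad(\delta\to0).
\]
Indeed, the numerator is positive only if $\lambda\ge\log(1/\delta)-O(1)$, and the choice $\lambda=\log(1/\delta)+\log\log(1/\delta)$ gives the matching lower bound. So for $f\equiv2$ we have $\gamma(f(n))=0$, while $M_n\sim\log\log n$ and there is no explosion.

The factor is also needed for some continuous, strictly increasing distributions. Proposition~1.8(i) of~\cite{ADGO} provides such a $G$ and a non-decreasing $f$ that is $G$-small but not $G$-explosive. For this pair $\sum\gamma(f(n))<\infty$, by \eqref{eq:condmean}.

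\subsection{The ratio $m_n/M_n$ has no universal limit}
If $f\equiv b\ge2$ and $\gamma(b)>0$, then $m_n/M_n\to1$ almost surely by the Hammersley--Kingman--Biggins theorem. For $G_0$ and $f\equiv2$, Bramson~\cite{Bra} proved that $m_n\sim(\log\log n)/\log2$ almost surely, so that $m_n/M_n\to1/\log2$.

\subsection{In general $\tilde f$ does not determine explosion}
Given $\theta>0$, choose $f$ with values in $\{2,3\}$ such that $F(n)/(2^nn^\theta)$ stays between two positive constants. Then $\tilde f\equiv2$, whatever the value of $\theta$. With weights $G_0$, explosion is the existence of an infinite cluster of edges of weight zero. By Lyons' criterion for percolation on spherically symmetric trees~\cite{Lyo}, such a cluster exists if and only if $\sum2^n/F(n)<\infty$, that is, if and only if $\theta>1$. Some hypothesis on $G$ is therefore necessary in Theorem~\ref{thm:general}.

\end{document}
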